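# Macroscopic coherence between interacting condensates at delays beyond the Schawlow–Townes limit.

Claude

*Autonomous unpublished manuscript*

**<u>Abstract</u>**

We prove that two condensates of repulsively interacting bosons, injected at different times and sustained by incoherent gain, can interfere with high visibility after a delay of order $N^2T_1$. Here $N$ is the particle number and $T_1$ the particle lifetime. This delay exceeds the Schawlow–Townes limit of an ideal non-interacting condensate by a factor of order $N$, and it is reached at any fixed interaction strength. The condensate occupies a few coupled modes, among which the repulsion redistributes the particles so that neither the frequency nor the amplitude of the emission follows the number fluctuations. Five modes suffice when excitations relax by stimulated scattering, and twenty suffice with linear dissipation alone. With ideal spectral filtering, the exponent can be brought arbitrarily close to the Heisenberg value of three. The results are derived from the many-body master equation without a mean-field approximation.

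**<u>Introduction</u>**

Interference between condensates created at different times tests how long interacting matter retains an imprinted phase. Hayat *et al.*[1] observed such fringes with resonantly injected exciton-polaritons at delays above 10 ps, about ten times the particle dephasing time $T_2$. Their visibility was ultimately limited by the lifetime $T_1$. Continuous pumping removes this restriction. Trapped polariton condensates have reached nanosecond coherence times[2], and optical self-feedback has recently been shown to nearly double the coherence time of such a condensate[3].

Two further limits remain. First, an interaction energy $g$ per pair converts number noise into frequency noise, so that coherence deteriorates at high density[4,5,6]. Ideal number measurement with feedback restores a coherence time $T_{2c}$ of order $1/g$, which does not grow with $N$[7]. Second, even without interactions, ordinary emission limits $T_{2c}$ to order $NT_1$[8,9]. This Schawlow–Townes limit has been overcome in laser models. Baker *et al.*[10] obtained the Heisenberg scaling $N^3T_1$ with engineered gain and loss operators, and Liu *et al.*[11] numerically obtained about $N^2T_1$ with static Josephson couplers. Superradiant lasers[12] and amplifier cascades[13] offer other routes, and the latter exceed even the Heisenberg scaling, with excess intensity noise. None of these models treats a condensate in which every mode carries a fixed repulsion.

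We show that the repulsion itself can remove both limits. From Refs. [9–11] we take the idea that gain and loss amplitudes independent of particle number preserve the phase. We also use the fact that coherently coupled condensates change their composition with density, which reshapes their equation of state[14,15]. The new element is a solvable two-body Hamiltonian that makes both the chemical potential and the amplitude of a *linear* output channel independent of particle number to any prescribed order. We prove a visibility bound for its full quantum dynamics.

**Results**

Each condensate occupies $M$ linearly coupled modes with repulsive self- and cross-interactions (see Methods). It emits through one fixed superposition $v$ of the modes, with flux $F=N/T_1$, and receives phase-insensitive linear gain through a slightly different superposition. Particles in excited modes either scatter back into the condensate or are removed by a linear absorber. A short pulse injects a coherent state of $N$ particles at $t=0$. A replica of the pulse injects the second condensate into a separate, identical trap at $t=\Delta t$. No other phase reference is supplied.

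Our main result is the following. Fix $M$, the interaction constants and the rate constants, and take the exponent $p$ from the table.

| Damping of excitations | Gain and emission | Modes | Exponent $p$ |
|---|---|---|---|
| stimulated scattering | broadband | $M\ge2$ | $\min\{2,\;3(M-1)/(M+1)\}$ |
| linear absorber | broadband | $M\ge20$ | $2$ |
| stimulated scattering | ideally filtered | $M\ge2$ | $3(M-1)/(M+1)$ |

For large $N$ and $0\le t\le N^pT_1$, the mean population is $N[1+o(1)]$ and the flux is $F[1+O(N^{-1/2})]$. Moreover, there is a frequency $\omega_0$ such that

$$\left|\frac{\langle v\rangle_t}{\langle v\rangle_0}-e^{-i\omega_0t}\right|\le C\left(\frac{t}{N^pT_1}+\frac{\ln^2N}{\sqrt N}\right).\qquad(1)$$

Here and below, $C$ denotes constants independent of $N$ and $t$. The fringe visibility therefore obeys

$$V(\Delta t)\ge1-C\left(\frac{\Delta t}{N^pT_1}+\frac{\ln^2N}{\sqrt N}\right),\qquad(2)$$

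so that $T_{2c}\ge N^pT_1/C$. The proof is given in the Supplementary Methods.

With stimulated scattering and broadband emission, $M=2,3,4,5$ give $p=1,\,3/2,\,9/5,\,2$. Two modes thus remove the interaction limit, and three exceed the Schawlow–Townes limit. Five modes improve on the feedback-stabilized interacting condensate[7] by a factor growing as $N^2$. The absorber version shows that nonlinear damping is not needed.

The exponents have a simple heuristic explanation. Let the particle number $n$ fluctuate over a width $\sigma$, and measure rates in units of $1/T_1$. The imbalance of gain and loss that confines $n$ also reveals it, which dephases the condensate at a rate $N/\sigma^4$. The residual variation of the blue shift, of order $N(\sigma/N)^{2M-1}$, persists for a time $\sigma^2/N$ and gives a rate $N^3(\sigma/N)^{4M}$. Balancing these rates yields $p=3(M-1)/(M+1)$. Broadband gain and emission also create occasional excitations, which add a rate of order $N^{-2}$ that filtering removes.

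The result is theoretical and asymptotic, and it sets no experimental record. The couplings must be tuned precisely, and we have neither optimized $C$ nor designed a microcavity that realizes them. Thermal and technical noise are omitted. An additional loss rate $\gamma_x$ on all modes would cap $T_{2c}$ at order $N/\gamma_x$ (see Methods). The filtered case is a further idealization, since it ignores level shifts caused by the filter.

Within this model, repulsive interactions place no ceiling on the delay over which separately formed condensates interfere. They instead supply the nonlinearity that carries the coherence past the standard quantum limit.

## Methods:

**Theoretical modelling:**

We set $\hbar=1$ and fix $g,\gamma,W,\lambda>0$. The modes are $a_0,\dots,a_{M-1}$, their total number is $n$, and $\hat R=\sum R_{jl}a_j^\dagger a_l$ for a matrix $R$. Let $S_{jl}=1$ for $l>j$ and $S_{jl}=0$ otherwise. The Hamiltonian is

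$$H=\frac g2\Big[n\hat K+\lambda N\sum_{j,l}a_j^\dagger a_l\Big],\qquad K=(1-\lambda S)^T(1-\lambda S).\qquad(3)$$

Since $\det(1-\lambda S)=1$, the eigenvalues $g_j$ of $gK$ are positive. In the corresponding eigenmodes $b_j$, the first term equals

$$\tfrac14\sum_{j,l}(g_j+g_l)\,b_j^\dagger b_l^\dagger b_lb_j+\tfrac12\sum_jg_jb_j^\dagger b_j .$$

All interactions are therefore two-body and repulsive, and for small $\lambda$ all are close to $g$. The second term of Eq. (3) is a static linear coupling.

The state obeys

$$\dot\rho=\mathcal L\rho=-i[H,\rho]+\sum_X\big(X\rho X^\dagger-\tfrac12\{X^\dagger X,\rho\}\big),\qquad(4)$$

starting from a coherent state of amplitude $\sqrt N$ in $a_0$. The emission and gain operators are

$$L=\sqrt\gamma\,v,\qquad G=\sqrt\gamma\,\big(v-\tfrac12\lambda\epsilon u_0a_1\big)^\dagger,\qquad v=\sum_ju_ja_j,$$

with $\epsilon=N/\sigma^2$ and $\sigma=N^{(p+1)/4}$. The real unit vector $u$ is given below. The gain is switched off for $n\ge2N$, a range reached with negligible probability.

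At fixed $n$, Eq. (3) is a one-body Hamiltonian. Let $c$ be its lowest mode, $d_1,\dots,d_{M-1}$ a real orthonormal completion, and $k=\sum d_j^\dagger d_j$ the number of excitations. The modes are chosen smoothly in $y=n/N$ near $y=1$. The remaining jump operators are $J_j=\sqrt W\,c^\dagger d_j$ for stimulated scattering, or $J=\sqrt{WN}\,a_{M-1}$ for the absorber. Ideal filtering means keeping only the parts of $L$ and $G$ that conserve $k$.

**Control of the blue shift and the emission amplitude:**

Put $\tau=1-1/y$ and $D=\lambda S-\tau$. Expanding the products gives

$$yK+\lambda(S+S^T+1)=yD^TD+2+\lambda-1/y .$$

All entries of $S+S^T+1$ equal one, so

$$H=\tfrac g2\,n\,\widehat{D^TD}+\mu_0n-\tfrac g2N^2,\qquad\mu_0=gN(1+\lambda/2).\qquad(5)$$

At $\tau=0$, the matrix $D^TD$ has a simple zero eigenvalue. Its determinant is $\tau^{2M}$, so near $y=1$ its lowest eigenvalue is analytic and $O(\tau^{2M})$. The ground energy is thus

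$$E_n=\mu_0n-\tfrac g2N^2+N^2\mathcal E(y),\qquad\mathcal E(y)=O\big((y-1)^{2M}\big),\qquad(6)$$

with $\mathcal E$ analytic.

Define $r$ by $\tau=\lambda r/(1-r)$. Every component of $D(1,r,\dots,r^{M-1})^T$ equals $-\lambda r^M/(1-r)$. Because of the spectral gap, the wavefunction of mode $c$ is $\varphi_j=\sqrt{1-r^2}\,r^j+O(r^M)$. We take $u_0>0$ and choose $u_j/u_0$ to be the first $M$ Taylor coefficients in $r$ of $[y(1-r^2)]^{-1/2}$. Writing $u'$ for the coefficient vector of the gain mode, we obtain

$$\sqrt y\,u\cdot\varphi=u_0+O\big((y-1)^M\big),\qquad\sqrt y\,(u'-u)\cdot\varphi=-\tfrac12\epsilon u_0\big[y-1+O\big((y-1)^2\big)\big].\qquad(7)$$

Hence $F=\gamma u_0^2N$ and $T_1=1/(\gamma u_0^2)$.

**Visibility:**

The two condensates are independent, so their interference term is $\langle v\rangle_{\Delta t+t}\langle v\rangle_t^*$. By Eq. (1), for $0\le t\le\Delta t\le N^pT_1/2$ it equals $u_0^2Ne^{-i\omega_0\Delta t}$ up to the relative error shown in Eq. (2). Dividing by the mean intensity gives Eq. (2), also for an exposure integrated over this range of $t$. At longer delays Eq. (2) is trivial.

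**Effect of uniform loss:**

Let $\rho_{n+1,n}$ be the blocks of $\rho$ between adjacent number sectors, with populations at most $2N$. The sum of their trace norms bounds $|\langle v\rangle|/\sqrt{2N}$, and no phase-insensitive evolution increases it[16]. Loss at rate $\gamma_x$ on every mode empties block $n$ at rate $\gamma_x(n+\frac12)$ and feeds block $n-1$ at rate at most $\gamma_x\sqrt{n(n+1)}$. The difference is at least $\gamma_x/16N$, which is the limit of Ref. [9] up to a constant.

# Supplementary Information

**Supplementary Methods**

We construct an observable that follows the condensate phase and is almost an eigenoperator of $\mathcal L^\dagger$, using the perturbed test function method[17].

**Notation**

Set $\gamma=1$, $\delta=\sigma/N$, $x=(n-N)/\sigma$, $\Gamma=N/\sigma^4=N^{-p}$ and $t_0=\ln^2N/N$. The tabulated exponents imply

$$\sqrt N\le\sigma\ll N,\qquad\sigma^3\delta^{2M-1}\le1,\qquad\delta^{M-1}\le\epsilon\le1.\qquad(\mathrm S1)$$

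In the broadband cases, which we treat first, also $N^{-2}\le\Gamma$. The *window* is $|x|\le\ln^2N$, and *negligible* means smaller than every power of $1/N$. Pointwise $O(\cdot)$ estimates may contain a polynomial factor in $x$.

We label the states of each sector by the occupations of the $d_j$[18]. The operator $s_j$ lowers the $j$-th occupation at fixed $n$, with the usual bosonic amplitude, and $|0\rangle$ is the state with $k=0$. All sectors are embedded in the space $k\le2N$, with jump operators extended by zero for $k>n$. In this basis $H_n=E_n+Ns^\dagger\Delta(y)s$, with a smooth real symmetric matrix $\Delta$. A jump $X$ changes $n$ by $\nu\in\{-1,0,1\}$ and acts on sector $n$ through a real matrix $X_n$.

For the absorber, write $a_{M-1}=\varphi_{M-1}c+w\cdot d$. Dropping the first term inside the window changes $\mathcal L$ by at most $CN^2(\delta\ln^2N)^{M-1}$ in norm. For $M\ge20$, $\delta=N^{-1/4}$ and $t\le N^2T_1$, Duhamel's formula bounds the change in $\rho$ by $o(N^{-1/2})$ in trace norm. We therefore drop this term.

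**Confinement of the state**

We show that the probability of being at or beyond the window edge is negligible, and that within the window, for all fixed $a,m\ge0$,

$$\big\langle(1+|x|)^a\,k(k-1)\cdots(k-m+1)\big\rangle\le C\big(N^{-m}+e^{-Nt/C}\big).\qquad(\mathrm S2)$$

Consider first an auxiliary evolution that discards all weight leaving the window. It also has extra jumps $Ns_j$, which act only when $k>N^{1/4}$.

Let $B=-i\Delta(1)-W/2$ for scattering and $B=-i\Delta(1)-Www^T/2$ for the absorber. All eigenvalues of $B$ have negative real part. For the absorber this could fail only if an eigenvector of $\Delta(1)$ vanished on mode $M-1$. But $\Delta(1)$ is proportional to the matrix $[\min(j,l)]_{j,l\ge1}$, whose inverse is tridiagonal with nonzero off-diagonal entries, and this excludes such an eigenvector. Hence there is $Q>0$ with $B^\dagger Q+QB\le-Q/C$. The inequality persists across the window by continuity. For scattering we take $Q=1$.

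For a state $\psi$ in one sector and $m\ge1$, define

$$\xi=(Q^{1/2}d)^{\otimes m}\psi,\qquad\|\psi\|_m^2=\|\xi\|^2=\langle\psi|Q_m|\psi\rangle,\qquad\|\psi\|_{<m}=\sum_{i<m}N^{(i+1-m)/2}\|\psi\|_i ,$$

with $Q_0=1$. The operator $Q_m$ commutes with $k$ and is comparable to $k(k-1)\cdots(k-m+1)$. We estimate each contribution to the derivative of $U_m=\langle Q_m\cosh x\rangle$.

*Gain and emission.* The modes of adjacent sectors differ by $O(1/N)$, and $\|c\|\le\sqrt n$. Changing modes therefore raises $\|\psi\|_m$ by at most $C(\|\psi\|_m/N+\|\psi\|_{<m}/\sqrt N)$. Commuting $d^{\otimes m}$ through $X=L$ or $G$ then gives

$$\|X\psi\|_m\le\|X\xi\|+C\big(N^{-1/2}\|\psi\|_m+\|\psi\|_{<m}\big),$$

$$\mathrm{Re}\langle\psi|Q_mX^\dagger X|\psi\rangle\ge\|X\xi\|^2-C\sqrt N\,\|\psi\|_m\|\psi\|_{<m}.$$

The terms $\|X\xi\|^2$ cancel in Eq. (4), and a jump changes $\cosh x$ by a factor $1+O(1/\sigma)$. Apart from the weight $\cosh x$, the contribution is at most $C(\sqrt N\|\psi\|_m^2+\sqrt N\|\psi\|_m\|\psi\|_{<m}+\|\psi\|_{<m}^2)$.

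*Damping.* With the modes held fixed, $H$ and $J$ contribute at most $-NQ_m/C$ for $k\le N^{1/4}$. For larger $k$ their contribution is nonpositive, and the extra jumps add $-mN^2Q_m$. The absorber also changes $n$. Since $\|J\psi\|_i\le C\sqrt N\|\psi\|_{i+1}$ in fixed modes, the change of modes and weight adds at most $C\sqrt N(\|\psi\|_{m+1}^2+\|\psi\|_m^2)+C\|\psi\|_{<m}^2$. As $Q_{m+1}\le CkQ_m$, the negative terms absorb the first part in both ranges of $k$.

Young's inequality now yields

$$\dot U_m\le-\frac NCU_m+C\sum_{i<m}N^{1+i-m}U_i\qquad(m\ge1).\qquad(\mathrm S3)$$

For $m=0$, Eq. (7) shows that $G^\dagger G-L^\dagger L$ equals $-(Fx/\sigma)[1+o(1)]$ plus an operator bounded by $\pm C(1+Nk)$. The second difference of $\cosh x$ in $n$ is at most $C\sigma^{-2}\cosh x$, and $x\sinh x$ dominates $\cosh x$ at large $|x|$. Therefore

$$\dot U_0\le\frac F{\sigma^2}(C-U_0)+\frac C\sigma(U_0+NU_1).\qquad(\mathrm S4)$$

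Initially $n$ is Poissonian, and $k$ at given $n$ is binomial with mean at most $C(n-N)^2/N$. Thus $U_m(0)\le C$. Since $1/\sigma\ll F/\sigma^2$, Eqs. (S3) and (S4) keep $U_0+C'U_1/\sigma$ bounded for a large constant $C'$. Induction on $m$ gives $U_m\le C(N^{-m}+e^{-Nt/C})$.

The window edge and the range $k>N^{1/4}$ consequently have negligible probability. The auxiliary and true generators differ only there, by terms of polynomial norm. Duhamel's formula transfers the bounds to the true state for $t\le N^pT_1$, proving Eq. (S2) and the claim about the mean population.

**Expansion in the excitation number**

We write $R\in\mathcal S_\alpha$ if $\|R_n\|$ is polynomially bounded and the following holds. Applied to any fixed occupation state, $R_n$ and $R_n^\dagger$ have norm-asymptotic expansions in the powers $N^{\alpha-i/2}$, $i\ge0$. The $i$-th coefficient is smooth in $y$, uniformly in $\epsilon$, and changes $k$ by one of $-i,-i+2,\dots,i$.

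Orders add under multiplication. If $R\in\mathcal S_\alpha$, then $R_{n+1}-R_n\in\mathcal S_{\alpha-1}$ and $s_j^\dagger Rs_l\in\mathcal S_\alpha$.

The change of modes between adjacent sectors is $e^{\hat\Xi}$, where $\Xi=O(1/N)$ is real, antisymmetric and smooth. Since $d_j^\dagger c=s_j^\dagger\sqrt{n-k}$, Taylor's formula gives $e^{\hat\Xi}\in\mathcal S_0$ with leading term 1. It follows that $L,G\in\mathcal S_{1/2}$, with scalar leading terms $\sqrt n\,u\cdot\varphi$ and $\sqrt n\,u'\cdot\varphi$. Each $J$ has the form $\sqrt N\sum_jR_js_j$ with $R_j\in\mathcal S_0$. Equations (7) and (S1) also give

$$\langle0|X_{n+1}-X_n|0\rangle=O(\sqrt N/\sigma^2),\qquad X=L,G.\qquad(\mathrm S5)$$

We say that a polynomially bounded $R$ has *size* $\eta$ if its matrix elements between fixed levels $k,k'$ are $O(\eta N^{(k+k')/2})$. For $t\ge t_0$ and $\eta\ge N^{-3}$, this implies

$$\Big|\sum_n\mathrm{Tr}\,R_n\rho_{n+1,n}\Big|\le C\eta .\qquad(\mathrm S6)$$

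Indeed, Cauchy–Schwarz and Eq. (S2) bound the terms with $k,k'<m_0$ by $C\eta$. The rest is $O(N^{C-m_0/2})$, and $m_0$ can be any fixed integer.

For $R\in\mathcal S_\alpha$, the $(k,k')$ elements have size $N^{\alpha-\max(k,k')}$. By parity, the vacuum element expands in integer steps of $1/N$. Hence **$R$ has size $N^{\alpha-1}$ whenever its leading coefficient annihilates $|0\rangle$.**

**Elimination of the excitations**

Define the generator on number-conserving observables,

$$(\mathcal L_0Y)_n=i[H_n,Y_n]+\sum_X\big(X_n^\dagger Y_{n+\nu}X_n-\tfrac12\{X_n^\dagger X_n,Y_n\}\big).$$

Let $R\in\mathcal S_0$ be Hermitian with $\langle0|R|0\rangle=0$. We claim that there are a Hermitian $Y\in\mathcal S_{-1}$ with $\langle0|Y|0\rangle=0$ and a smooth real function $\kappa$ such that

$$\mathcal L_0Y=R-\kappa(y)/N+(\text{size }N^{-2}).\qquad(\mathrm S7)$$

Take the only nonzero blocks of $Y$ to be $Y_{11}=N^{-1}\mathsf Y(y)$ and $Y_{10}=Y_{01}^\dagger=N^{-3/2}\mathsf y(y)$, where the indices denote $k$. Then $\mathcal L_0Y\in\mathcal S_0$, so blocks with $\max(k,k')\ge2$ have size $N^{-2}$. The same holds for subleading terms in the $(1,1)$ and $(1,0)$ blocks.

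The scalar leading terms of $L$ and $G$ cancel in $\mathcal L_0Y$. Matching the leading terms of those two blocks therefore requires

$$B_y^\dagger\mathsf Y+\mathsf YB_y=\mathsf R_{11},\qquad B_y^\dagger\mathsf y+\mathsf Y\mathsf z=\mathsf R_{10}.$$

Here $\mathsf R_{11}$ and $\mathsf R_{10}$ are the leading coefficients of $R$. The smooth vector $\mathsf z$ comes from the first corrections to $L$ and $G$, and $B_y=-i\Delta(y)-\sum(J^\dagger J)_{11}/2N$. This matrix equals $B$ at $y=1$, so it is stable, and both equations have unique smooth solutions with $\mathsf Y$ Hermitian. Finally, the vacuum element of $\mathcal L_0Y$ is real and has no leading term. It thus equals $-\kappa(y)/N+O(N^{-2})$, which proves Eq. (S7).

**The phase observable**

Let $A=\sum_n|n\rangle\langle n+1|\otimes e^{i\theta_n}(1+iY_n)$, summed over the window. We set $\theta_N=0$ and $\theta_{n+1}-\theta_n=q_n=\sigma^{-2}P(x)$, where $P$ is a real polynomial with bounded degree and coefficients, to be chosen. Define

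$$Z=e^{i(\theta_{n+\nu}-\theta_n)}X_{n+1}-X_n,\qquad\Omega=H_{n+1}-H_n+\frac i2\sum_X\big(X_n^\dagger Z-Z^\dagger X_n\big).$$

Away from the window edge, substitution in Eq. (4) gives exactly

$$\begin{aligned}e^{-i\theta_n}(\mathcal L^\dagger A+i\omega_0A)_n={}&i(\mathcal L_0Y-\Omega+\omega_0)+Y_n(\Omega-\omega_0)\\&+\sum_X\Big[i(X_n^\dagger Y_{n+\nu}-Y_nX_n^\dagger)Z-\tfrac12(1+iY_n)Z^\dagger Z\Big].\end{aligned}\qquad(\mathrm S8)$$

Put $\mu_n=E_{n+1}-E_n$, $f_n^-=\|L_n|0\rangle\|^2$ and $f_n^+=\|G_n|0\rangle\|^2$. Expanding the phase factors and using Eq. (S5), we find, up to size $\Gamma$,

$$\Omega=\mu_n+q_{n-1}f_n^--q_nf_n^++R^{(1)}+Nq_nR^{(2)},$$

where

$$R^{(1)}=H_{n+1}-H_n-\mu_n+\frac i2\sum_X\big(X_n^\dagger X_{n+1}-X_{n+1}^\dagger X_n\big),$$

$$R^{(2)}=-\frac1N\sum_X\nu\big(X_n^\dagger X_n-\langle0|X_n^\dagger X_n|0\rangle\big).$$

Both operators are Hermitian, belong to $\mathcal S_0$ and have zero vacuum element. For $R^{(1)}$ the last property follows because the $X_n$ are real. Apply Eq. (S7) to each, with resulting functions $\kappa_1,\kappa_2$, and set $Y=Y^{(1)}+Nq_nY^{(2)}$. Here $Nq_n=O(1)$. The variation of $q_n$ between sectors adds to $\mathcal L_0Y$ a term of size $\sigma^{-3}\le\Gamma$.

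Every term after the first bracket in Eq. (S8) is a combination of operators in $\mathcal S_{-1}$ with $O(1)$ coefficients. Those containing $Y$, or arising from $J$, have size $N^{-2}$ by the rule above. For $L$ and $G$, the vacuum element of $Z^\dagger Z$ is $|\langle0|Z|0\rangle|^2+O(N^{-2})=O(\Gamma)$, by Eq. (S5), and its other elements have size $N^{-2}$.

The whole of Eq. (S8) therefore has size $\Gamma$, provided that

$$f_n^-(q_n-q_{n-1})+(f_n^+-f_n^--\kappa_2)\,q_n=\mu_n+\kappa_1/N-\omega_0+O(\Gamma).\qquad(\mathrm S9)$$

**Elimination of the number fluctuations**

Multiply Eq. (S9) by $\sigma^3/F$ and expand about $y=1$ to a sufficiently high fixed order. By Eq. (7), it becomes

$$P'-xP+\delta\,(h_1P'+h_0P)=h-\text{const}+O(1/\sigma),\qquad(\mathrm S10)$$

where $h_0,h_1,h$ are real polynomials with bounded coefficients. For $h$, Eq. (6) shows that $\mu_n$ contributes coefficients of order $\sigma^3\delta^{2M-1}\le1$, while the variation of $\kappa_1$ contributes order $\sigma^3\delta/N^2=N^{p-2}\le1$.

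The map $P\mapsto P'-xP$ raises the degree by exactly one, so it is onto the polynomials modulo constants. Solve Eq. (S10) without the $\delta$ term, then solve again for the remainder, absorbing the constants into $\omega_0$. Each repetition gains a factor $\delta$, a fixed negative power of $N$. Finitely many repetitions reach accuracy $O(1/\sigma)$, and they give $\omega_0=\mu_0+O(N^{-1/2})$. Equation (S6) now yields

$$\Big|\frac d{dt}\big(e^{i\omega_0t}\langle A\rangle\big)\Big|\le C\Gamma,\qquad t_0\le t\le N^pT_1.\qquad(\mathrm S11)$$

In the filtered case, $L$ and $G$ conserve $k$. Equation (S4) is unchanged, and Eq. (S3) loses its source terms, so $k\ge1$ has negligible probability after $t_0$. Only the vacuum element of Eq. (S8) then matters. We take $Y=0$ and $\kappa_1=\kappa_2=0$, and now $\langle0|Z^\dagger Z|0\rangle=|\langle0|Z|0\rangle|^2$. No $N^{-2}$ error occurs, and Eq. (S11) follows without the restriction $p\le2$.

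**Injection and the emitted field**

Let $A_0$ be $A$ with $\theta=Y=0$. For every $\psi$,

$$\|(e^{\hat\Xi}-1)\psi\|\le\|\hat\Xi\psi\|\le CN^{-1/2}\|(1+k)^{1/2}\psi\|,$$

and also $\sqrt n-\sqrt{n-k}\le\sqrt k$. Each $X_n\psi$, filtered or not, therefore differs from its leading term by at most $C\|(1+k)\psi\|$. This has two consequences.

First, Eqs. (7) and (S2) show that $v-\sqrt FA_0$ has bounded mean square at all times considered. Thus

$$\langle v\rangle=\sqrt F\langle A_0\rangle+O(1),\qquad\langle v^\dagger v\rangle=F+O(\sqrt N).$$

The second relation is the stated flux. Since $\langle v\rangle_0=\sqrt F$, the first gives $\langle A_0\rangle_0=1+O(N^{-1/2})$.

Second, for $\theta=0$ we have $\|Z\psi\|\le C\|(1+k)\psi\|$ and $\|X_n\psi\|\le C\sqrt N\|(1+k)\psi\|$, while $H_{n+1}-H_n-\omega_0=O(1+k)$. Equations (S8) and (S2) then bound the derivative of $e^{i\omega_0t}\langle A_0\rangle$ by $C\sqrt N$. Its change up to $t_0$ is at most $C\ln^2N/\sqrt N$.

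Finally, $\theta_n=O(1/\sigma)$ and $\|Y_n\|=O(1/N)$, so $\langle A-A_0\rangle=O(N^{-1/2})$. Integrating Eq. (S11) from $t_0$ to $t$ proves Eq. (1).
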